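# A short proof of the converse theorem for Hilbert modular forms with unramified twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. Zhang proved that, over a totally real field other than $\mathbb Q$, the functional equations of the unramified twists of an $L$-series force it to come from a Hilbert modular form, and that an Euler product then forces the expected level $K_0(\mathfrak n)$. We give a short, self-contained proof. It does not use Vaserstein's theorem or the solution of the congruence subgroup problem. The generation statement we need is deduced directly from Dirichlet's theorem on primes by a periodicity argument. The proof also gives more: the level is $K_1(\mathfrak n)$ without any Euler product, whatever the class number, and finitely many Euler factors suffice for level $K_0(\mathfrak n)$.

## 1. Introduction

### Notation

Let $F$ be a totally real field of degree $r>1$, with ring of integers $\mathcal O$ and different $\mathfrak d$. We view $F$ inside $\mathbb R^r$ and write $\xi\gg0$ for "totally positive". The norm of an ideal $\mathfrak a$ is $N\mathfrak a$. For $r$-tuples we write $z^\kappa=\prod_j z_j^{\kappa_j}$ and $e(z)=\exp(2\pi i\sum_j z_j)$.

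Fix a nonzero ideal $\mathfrak n\subseteq\mathcal O$, a sign $\epsilon=\pm1$, and a tuple $k=(k_1,\dots,k_r)$ of positive even integers. Put $k_0=\max k_j$ and $|k|=\sum k_j$. A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $F$ with $\det\gamma\gg0$ acts on functions on the product $\mathcal H^r$ of upper half-planes by
$$(f|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}f(\gamma z).$$

For a fractional ideal $\mathfrak t$, let
$$G(\mathfrak t,\mathfrak n)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}:\ a,d\in\mathcal O,\ b\in\mathfrak t^{-1},\ c\in\mathfrak{tn},\ ad-bc\in\mathcal O^\times\right\}.$$
Let $\Gamma_0(\mathfrak t,\mathfrak n)$ be its subgroup of elements with totally positive determinant. Let $\Gamma_1(\mathfrak t,\mathfrak n)$ be the kernel of the homomorphism
$$\Gamma_0(\mathfrak t,\mathfrak n)\to(\mathcal O/\mathfrak n)^\times,\qquad\gamma\mapsto d \bmod \mathfrak n.\tag{1}$$

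Choose integral ideals $\mathfrak t_1,\dots,\mathfrak t_h$ representing the narrow class group. A *Hilbert modular form of weight $k$ and level $K_i(\mathfrak n)$* is a tuple of holomorphic functions on $\mathcal H^r$ whose $\lambda$-th member is invariant under $\Gamma_i(\mathfrak t_\lambda,\mathfrak n)$. As in [Z, §2.3], no condition at the cusps is needed, by Koecher's principle. If the members are
$$\sum_{\xi\gg0}C(\xi\mathfrak t_\lambda^{-1}\mathfrak d)\,\xi^{k/2}e(\xi z),$$
with $C$ supported on integral ideals, then the $L$-function of the form is $\sum_{\mathfrak a} C(\mathfrak a)N\mathfrak a^{k_0/2-s}$. The normalization in [Z] differs by a positive constant on each member. This is immaterial, since the members can be rescaled independently.

### The theorem

Let $A$ be a complex function on the nonzero ideals of $\mathcal O$, with $A(\mathcal O)=1$ and $A(\mathfrak a)=O(N\mathfrak a^{c})$ for some $c$. Extend $A$ by zero to non-integral ideals, and put $L(s)=\sum A(\mathfrak a)N\mathfrak a^{-s}$.

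Let $\Psi$ be the set of unitary Hecke characters $\psi$ that are unramified at all finite places and whose restriction to $\mathbb R_{>0}^r$ is $y\mapsto y^\nu$ with $\sum\nu_j=0$. For $\psi\in\Psi$ put
$$\Lambda(s,\psi)=(2\pi)^{-rs}N(\mathfrak{nd}^2)^{s/2}\prod_{j=1}^r\Gamma\Big(s-\frac{k_0-k_j}{2}+\nu_j\Big)\sum_{\mathfrak a}\psi(\mathfrak a)A(\mathfrak a)N\mathfrak a^{-s}.$$
We consider two hypotheses.

**(FE)** For every $\psi\in\Psi$, the function $\Lambda(s,\psi)$ continues to an entire function, bounded in vertical strips, and
$$\Lambda(s,\psi)=\epsilon\, i^{-|k|}\,\psi(\mathfrak{nd}^2)\,\Lambda(k_0-s,\bar\psi).$$

**(E$_{\mathfrak p}$)** The series $L(s)$ has the Euler factor $(1-A(\mathfrak p)N\mathfrak p^{-s}+N\mathfrak p^{k_0-1-2s})^{-1}$ at the prime $\mathfrak p$. As in [Z, §6], this refers to the series indexed by ideals. It says that
$$A(\mathfrak p)A(\mathfrak a)=A(\mathfrak{ap})+N\mathfrak p^{k_0-1}A(\mathfrak{ap}^{-1})\qquad\text{for all integral }\mathfrak a.$$

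**Theorem.** *Assume* (FE).

**(a)** *$L(s)$ is the $L$-function of a Hilbert modular form of weight $k$ and level $K_1(\mathfrak n)$.*

**(b)** *Let $P$ be a set of totally positive prime elements of $\mathcal O$, prime to $\mathfrak n$, whose residues generate $(\mathcal O/\mathfrak n)^\times$. If* (E$_{p\mathcal O}$) *holds for all $p\in P$, then this form has level $K_0(\mathfrak n)$. In particular, it has level $K_0(\mathfrak n)$ if* (E$_{\mathfrak p}$) *holds for all $\mathfrak p\nmid\mathfrak{nd}^2$.*

### Previous results

Converse theorems begin with Hecke [H]. Those of Weil [W] and Jacquet–Langlands [JL] use ramified twists. Doi and Naganuma [DN] used only unramified twists, for level one over norm-Euclidean base fields.

The best previous result in the present setting is Zhang's [Z, Theorem 1.1]. It consists of (a) with the larger level $K_1(\mathfrak t_1\cdots\mathfrak t_h\mathfrak n)$, together with the last sentence of (b). The theorem above therefore contains it. Zhang notes that the case of narrow class number one can also be read from a theorem of Piatetski-Shapiro [PS].

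Zhang's proof, the only one I know for general $F$, has three parts.

1. A Poisson summation and inverse Mellin computation gives the Fricke relation.
2. The theorem of Vaserstein [V], corrected by Liehl [L], gives invariance under a congruence subgroup. That theorem rests on the solution of the congruence subgroup problem [BMS, S].
3. The passage to $K_0(\mathfrak n)$ follows [B, Theorem 2.2]. It chooses an auxiliary prime for each coset and each Fourier coefficient, and proves that a determinant of exponential sums is nonzero.

### What is new

The main new point is a direct proof of the generation statement needed in part 2, for every ideal class (§3). We show that a certain sequence of orbits of row vectors is periodic, and that a change of sign at one real place forces its period to be $1$. No Mennicke symbols or reciprocity laws occur.

Part 3 is replaced by the observation that all the relevant matrices lie in a single coset of $\Gamma_1$ (§4). The linear system then collapses to one equation $g=N\mathfrak p\cdot g$. The two improvements in the statement come at no extra cost.

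Several ideas are borrowed. Section 2 is Hecke's argument on the idele class group, as in [JL, §11] and [CPS]. The use of the $\ell$-adic closure of a unit at a prime of degree one comes from Morgan–Rapinchuk–Sury [MRS, §3]. Controlling the norm of a prime by a real sign goes back at least to [BMS]. Identity (9) below is of the type used in [CF], [B, Lemma 4.1] and [Z, §7], and we derive it in full.

### Facts used

Besides elementary ideal theory and complex analysis, we use three textbook facts. The first is the compactness of the norm-one idele class group [N, VI §1]. The second is the existence of a unit of infinite order, which holds because $r>1$. The third is Dirichlet's theorem on primes:

**(D)** *Let $x\in\mathcal O$ be prime to a nonzero ideal $\mathfrak m$, and prescribe a sign at each real place. Then infinitely many prime ideals of residue degree one have a generator that is congruent to $x$ modulo $\mathfrak m$ and has the prescribed signs.*

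Indeed, choose $x'\equiv x \pmod{\mathfrak m}$ with these signs. The primes in the narrow ray class of $x'\mathcal O$ modulo $\mathfrak m$ have positive Dirichlet density, while the primes of degree greater than one have density zero [N, VII §13].

## 2. The Fricke relation

Put $C(\mathfrak a)=A(\mathfrak a)N\mathfrak a^{-k_0/2}$. For every fractional ideal $\mathfrak t$ define
$$f_{\mathfrak t}(z)=\sum_{\xi\gg0}C(\xi\mathfrak t^{-1}\mathfrak d)\,\xi^{k/2}e(\xi z).$$
Only points of the lattice $\mathfrak{td}^{-1}$ contribute, and the coefficients grow at most polynomially in the trace of $\xi$. So $f_{\mathfrak t}$ is holomorphic on $\mathcal H^r$. To prove the theorem we must show that it is invariant under $\Gamma_1(\mathfrak t,\mathfrak n)$ in case (a), and under $\Gamma_0(\mathfrak t,\mathfrak n)$ in case (b).

Write $\mathfrak t^*=(\mathfrak{tn})^{-1}$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

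**Lemma 1.** *If* (FE) *holds, then $f_{\mathfrak t}=\epsilon f_{\mathfrak t^*}|S$ for every $\mathfrak t$.*

*Proof.* Let $I$ be the discrete group of fractional ideals. Since $F^\times$ realizes all signs at the real places,
$$X:=F^\times\backslash\mathbb A_F^\times/\widehat{\mathcal O}^\times=(I\times\mathbb R_{>0}^r)\big/\{(\xi\mathcal O,\xi):\xi\gg0\}.$$
The norm $|(\mathfrak a,y)|=y_1\cdots y_r/N\mathfrak a$ has compact kernel $X^1$. We have $X=X^1\times\mathbb R_{>0}$, where $t>0$ is embedded as $(\mathcal O,(t^{1/r},\dots,t^{1/r}))$. The elements of $\Psi$ are the characters $\psi(\mathfrak a,y)=\psi(\mathfrak a)y^\nu$ trivial on the second factor. Thus $\Psi$ is the full character group of $X^1$.

The formula
$$\Phi(\mathfrak a,y)=y^{k/2}f_{\mathfrak{da}^{-1}}(iy)=\sum_{\xi\gg0}C(\xi\mathfrak a)(\xi y)^{k/2}e(i\xi y)$$
defines a continuous function on $X$. For $\psi\in\Psi$ and large $\operatorname{Re}s$, unfolding the sum gives the absolutely convergent integral
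$$\begin{aligned}
Z(s,\psi):=\int_X\Phi(x)\psi(x)|x|^s\,dx
&=\sum_{\mathfrak a}\frac{C(\mathfrak a)\psi(\mathfrak a)}{N\mathfrak a^{s}}\prod_j\int_0^\infty e^{-2\pi y}y^{s+k_j/2+\nu_j}\frac{dy}{y}\\
&=\kappa\,N(\mathfrak{nd}^2)^{-s/2}\,\Lambda(s+k_0/2,\psi),
\end{aligned}$$
where $\kappa>0$ is independent of $s$ and $\psi$. So $Z(s,\psi)$ continues to an entire function, bounded in vertical strips.

Let $x_0=(\mathfrak{nd}^2,1)$ and $\Phi^*(x)=\epsilon i^{-|k|}\Phi(x_0/x)$. For large $-\operatorname{Re}s$, a change of variable and (FE) give
$$\int_X\Phi^*(x)\psi(x)|x|^s\,dx=\epsilon i^{-|k|}\psi(x_0)|x_0|^sZ(-s,\bar\psi)=Z(s,\psi).$$
Hence the two continuous functions
$$t\mapsto\int_{X^1}\Phi(xt)\psi(x)\,dx,\qquad t\mapsto\int_{X^1}\Phi^*(xt)\psi(x)\,dx\tag{2}$$
both have Mellin transform $Z(s,\psi)$, the first far to the right and the second far to the left.

By Stirling's formula and (FE), $Z(s,\psi)=O((1+|s|)^{-2})$ on the lines $\operatorname{Re}s=\pm\sigma$ for large $\sigma$. By Phragmén–Lindelöf the same bound holds between them. Mellin inversion and Cauchy's theorem now show that the two functions (2) are equal.

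A continuous function on the compact group $X^1$ is determined by its Fourier coefficients, so $\Phi=\Phi^*$. Evaluating at $(\mathfrak{dt}^{-1},y)$ gives
$$f_{\mathfrak t}(iy)=\epsilon\,(iy)^{-k}f_{\mathfrak t^*}(i/y).$$
The lemma follows by analytic continuation. ∎

Write $U(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $V(c)=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$, and note that
$$S^{-1}\begin{pmatrix}a&b\\c&d\end{pmatrix}S=\begin{pmatrix}d&-c\\-b&a\end{pmatrix}.\tag{3}$$
Under (FE), the function $f_{\mathfrak t}$ is invariant under
$$U(b)\ \ (b\in\mathfrak t^{-1}),\qquad V(c)\ \ (c\in\mathfrak{tn}),\qquad \operatorname{diag}(u,u')\ \ (u,u'\in\mathcal O^\times,\ uu'\gg0).\tag{4}$$
For $U(b)$ this is clear from the series. For $V(c)=S^{-1}U(-c)S$ it follows from Lemma 1, since $U(-c)$ fixes $f_{\mathfrak t^*}$. The diagonal matrix merely permutes the terms of the series, by $\xi\mapsto\xi u/u'$.

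## 3. Generation by triangular matrices, and part (a)

Fix $\mathfrak t$, and write $G,\Gamma_0,\Gamma_1$ for the groups attached to $(\mathfrak t,\mathfrak n)$. Let $\Delta$ be the subgroup of $G$ generated by its upper and lower triangular elements. We shall prove that $\Gamma_1\subseteq\Delta$.

For two rows in $F^2$, write $\sim$ if they lie in the same orbit under right multiplication by $\Delta$. Multiplying by the matrices $U$, $V$ and diagonal matrices gives three rules:

- **(R1)** $(a,b)\sim(a,b')$ if $b'-b\in a\mathfrak t^{-1}$.
- **(R2)** $(a,b)\sim(a',b)$ if $a'-a\in b\mathfrak{tn}$.
- **(R3)** $(a,b)\sim(ua,u'b)$ for all $u,u'\in\mathcal O^\times$.

Call $(a,b)\in\mathcal O\times\mathfrak t^{-1}$ *admissible* if $ab\neq0$ and $a\mathcal O+b\mathfrak{tn}=\mathcal O$.

**Lemma 2.** *If $(a,b)$ and $(a,b')$ are admissible, then $(a,b)\sim(a,b')$.*

*Proof.* Put $\mathfrak m=b\mathfrak{tn}$. Each of $b$ and $b'$ generates $\mathfrak t^{-1}/a\mathfrak t^{-1}$, which is free of rank one over $\mathcal O/a\mathcal O$. So $b'\equiv bx\pmod{a\mathfrak t^{-1}}$ for some $x\in\mathcal O$ prime to $a$. By (D), choose a prime element $\pi\equiv x\pmod a$ of residue degree one with $\pi\nmid2a\mathfrak{dm}$. Then $(a,b')\sim(a,b\pi)$ by (R1).

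It therefore suffices to show that the sequence
$$\omega_n=\text{the orbit of }(a,b\pi^n)\qquad(n\ge0)$$
is constant.

*Step 1: one fixed modulus allows us to change $a$ for all $n$ at once.* The completion of $\mathcal O$ at $\pi$ is $\mathbb Z_\ell$ for an odd prime $\ell$. Take a unit of infinite order, and raise it to a power to obtain a unit $\eta\ne1$ with $\eta\equiv1\pmod{\mathfrak m\pi}$. Let $v\ge1$ be the $\pi$-adic valuation of $\eta-1$. Since $\ell$ is odd, the powers of $\eta$ are dense in $1+\ell^v\mathbb Z_\ell$.

Let $q\in\mathcal O$ satisfy $q\equiv a\pmod{\mathfrak m\pi^v}$. Then $q/a\in1+\ell^v\mathbb Z_\ell$, so for each $n$ there is a $j$ with $q\equiv\eta^ja\pmod{\pi^n}$. This congruence also holds modulo $\mathfrak m$, and hence modulo $\mathfrak m\pi^n=b\pi^n\mathfrak{tn}$. By (R3) and (R2),
$$(a,b\pi^n)\sim(\eta^ja,b\pi^n)\sim(q,b\pi^n)\qquad\text{for every }n\ge0.\tag{5}$$

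*Step 2: the sequence is periodic.* Let $Q$ be the set of prime elements $q\nmid2$ with $q\equiv a\pmod{\mathfrak m\pi^v}$. It is nonempty by (D). Take $q\in Q$ and put $M=(N(q\mathcal O)-1)/2$. Since $q$ is prime to $\pi$, we have $\pi^M\equiv\pm1\pmod q$. By (R1) and (R3),
$$(q,b\pi^{n+M})\sim(q,\pm b\pi^n)\sim(q,b\pi^n).$$
With (5), this gives $\omega_{n+M}=\omega_n$ for all $n\ge0$. Let $\delta$ be the least period of the sequence. It divides every period, so
$$N(q\mathcal O)\equiv1\pmod{2\delta}\qquad\text{for every }q\in Q.\tag{6}$$

*Step 3: the period is $1$.* By (D), choose a totally positive $q\in Q$. It is prime to $2\delta$ by (6). By (D) again, choose a prime element $q'\equiv q\pmod{2\delta\mathfrak m\pi^v}$ that is negative at exactly one real place. Then $q'\in Q$, and (6) gives
$$1\equiv N(q\mathcal O)=N_{F/\mathbb Q}(q)\equiv N_{F/\mathbb Q}(q')=-N(q'\mathcal O)\equiv-1\pmod{2\delta}.$$
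Hence $\delta=1$. ∎

**Proposition 3.** $\Gamma_1\subseteq\Delta$.

*Proof.* Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_1$ have determinant $u$. If $b=0$, then $\gamma$ is triangular. So suppose $b\neq0$, and choose a nonzero $b'\in\mathfrak t^{-1}$ with $b\mathfrak t+b'\mathfrak t=\mathcal O$, as is possible in any Dedekind domain.

The equation $ad-bc=u$ shows that $a$ is prime to $b\mathfrak{tn}$. Since $d\equiv1\pmod{\mathfrak n}$, it also shows that $a-u\in\mathfrak n=b\mathfrak{tn}+b'\mathfrak{tn}$. So there is a nonzero $a'\in\mathcal O$ with
$$a'\equiv a\pmod{b\mathfrak{tn}},\qquad a'\equiv u\pmod{b'\mathfrak{tn}}.$$
Both $(a',b)$ and $(a',b')$ are admissible. By (R2), Lemma 2, (R2) and (R1),
$$(a,b)\sim(a',b)\sim(a',b')\sim(u,b')\sim(u,0).$$
Thus the coset $\gamma\Delta$ contains a lower triangular element of $G$, and so $\gamma\in\Delta$. ∎

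**Proof of part (a).** Let $E$ be the group generated by the $U(b)$ with $b\in\mathfrak t^{-1}$ and the $V(c)$ with $c\in\mathfrak{tn}$. Let $D$ be the group of diagonal matrices with unit entries. These two groups generate $\Delta$, and $D$ normalizes $E$, so $\Delta=DE$.

By Proposition 3, each $\gamma\in\Gamma_1$ is a product $\tau\gamma'$ with $\tau\in D$ and $\gamma'\in E$. Here $\det\tau=\det\gamma\gg0$. By (4), both factors fix $f_{\mathfrak t}$. ∎

## 4. The Euler factors, and part (b)

Let $p\in P$, and put $\mathfrak p=p\mathcal O$, $f=f_{\mathfrak t}$ and $\mu=N\mathfrak p\cdot C(\mathfrak p)$. In terms of $C$, hypothesis (E$_{\mathfrak p}$) reads
$$\mu\,C(\mathfrak a)=C(\mathfrak{ap}^{-1})+N\mathfrak p\cdot C(\mathfrak{ap})\qquad\text{for all integral }\mathfrak a.$$
For $\xi\in\mathfrak{td}^{-1}$, the sum of $e(\xi b/p)$ over $b\in\mathfrak t^{-1}/p\mathfrak t^{-1}$ is $N\mathfrak p$ if $\xi\in p\mathfrak{td}^{-1}$, and is $0$ otherwise. Comparing Fourier coefficients therefore gives
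$$\mu f=f\Big|\begin{pmatrix}p&0\\0&1\end{pmatrix}+\sum_{b\in\mathfrak t^{-1}/p\mathfrak t^{-1}}f\Big|\begin{pmatrix}1&b\\0&p\end{pmatrix}.\tag{7}$$
The number $\mu$ does not depend on $\mathfrak t$. Write (7) for $\mathfrak t^*$ and apply $S$. By Lemma 1 and (3), we obtain
$$\mu f=f\Big|\begin{pmatrix}1&0\\0&p\end{pmatrix}+\sum_{c\in\mathfrak{tn}/p\mathfrak{tn}}f\Big|\begin{pmatrix}p&0\\-c&1\end{pmatrix}.\tag{8}$$
Fix representatives for both sums, with $0$ representing the zero class. The same two diagonal matrices then occur in (7) and in (8). So the sum over $b\neq0$ in (7) equals the sum over $c\neq0$ in (8).

The two index sets are one-dimensional vector spaces over $\mathcal O/\mathfrak p$. Since $\mathfrak p\nmid\mathfrak n$, the pairing $(b,c)\mapsto bc\bmod\mathfrak p$ between them is nonzero. The condition $bc\equiv-1\pmod{\mathfrak p}$ thus matches the nonzero $b$ bijectively with the nonzero $c$. For a matched pair,
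$$\begin{pmatrix}p&0\\-c&1\end{pmatrix}=\gamma_b\begin{pmatrix}1&b\\0&p\end{pmatrix},\qquad\text{where }\ \gamma_b=\begin{pmatrix}p&-b\\-c&(1+bc)/p\end{pmatrix}\in\Gamma_0.$$
Subtracting the two sums and replacing $z$ by $pz$ gives
$$\sum_{b\ne0}\big(f|\gamma_b-f\big)(z+b/p)=0.\tag{9}$$

Every $\gamma_b$ has image $p^{-1}$ under (1), so all the $\gamma_b$ lie in one coset of the normal subgroup $\Gamma_1$. By part (a), the function $g=f|\gamma_b-f$ is independent of $b$ and is invariant under $\Gamma_1$. In particular, $g$ is invariant under translation by $\mathfrak t^{-1}$. Adding $g(z)$ to both sides of (9) gives
$$g(z)=\sum_{b\in\mathfrak t^{-1}/p\mathfrak t^{-1}}g(z+b/p).$$
The right side is invariant under translation by $p^{-1}\mathfrak t^{-1}$, and hence so is $g$. The equation now says $g=N\mathfrak p\cdot g$. Therefore $g=0$.

The stabilizer of $f$ in $\Gamma_0$ thus contains the kernel of (1), and its image under (1) contains $p^{-1}$ for every $p\in P$. These residues generate $(\mathcal O/\mathfrak n)^\times$, so the stabilizer is all of $\Gamma_0$.

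Finally, by (D), every class in $(\mathcal O/\mathfrak n)^\times$ contains a totally positive prime element not dividing $\mathfrak{nd}^2$. Choosing one in each class gives a finite set $P$, and proves the last sentence of (b). ∎
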